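\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Short products of point stabilizers]{Primitive permutation groups as short products of point stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite primitive permutation group $G$ of degree $n$ with point stabilizer $H\neq1$ is a product of at most $c(\log|G|/\log|H|+\log\log n)$ conjugates of $H$, where $c$ is a universal constant. The first term is a lower bound for every such product. The second can be omitted if $G$ is almost simple or of diagonal type, or if $|H|\le n^{1/\log\log n}$.
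\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a primitive permutation group\footnote{Groups are finite, and $\log$ is the logarithm to base $2$.} of degree $n$ with point stabilizer $H\neq1$, and let $\gamma=\gamma_{\mathrm{cp}}^{H}(G)$ be the least number of conjugates of $H$ whose setwise product is $G$. Comparing orders gives
\[
\gamma\ \ge\ L:=\frac{\log|G|}{\log|H|}=1+\frac{\log n}{\log|H|}.
\]
Garonzi, Levy, Mar\'oti and Simion \cite{GLMS} proved that $\gamma\le c\log n$. They pointed out the gap between $L$ and $\log n$, and asked whether their bound can be improved, even for a single O'Nan--Scott family. Since then Gill, Lifshitz, Pyber and Szab\'o \cite{GLPS} and Lifshitz \cite{Lif} have proved the conjecture of Liebeck, Nikolov and Shalev \cite{LNS}, which gives $\gamma\le cL$ when $G$ is simple. For primitive groups in general we know of no improvement on \cite{GLMS}. We prove the following.

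\begin{mainthm}\label{main}
There is a universal constant $c$ with the following property. Let $G$ be a primitive permutation group with point stabilizer $H\ne1$ and socle $T^k$, where $T$ is simple (possibly abelian). Then
\[
\frac{\log|G|}{\log|H|}\ \le\ \gamma_{\mathrm{cp}}^{H}(G)\ \le\ c\left(\frac{\log|G|}{\log|H|}+\log k\right).
\]
If $G$ is almost simple or of diagonal type, the term $\log k$ can be omitted.
\end{mainthm}

In every O'Nan--Scott type $2^k\le n$, so $\gamma\le c(L+\log\log n)$. Thus $\gamma$ has order of magnitude exactly $L$ whenever $|H|\le n^{1/\log\log n}$, and also whenever $k$ is bounded. Moreover $\gamma/\log n\to0$ if and only if $|H|\to\infty$. So the bound of \cite{GLMS} has the right order precisely for bounded point stabilizers. We expect that $\gamma\le cL$ holds for all primitive groups, but we have not proved this. It remains open for groups of affine, product action and twisted wreath type in which $\log k$ is much larger than $L$; see Remark~\ref{limit}.

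The affine case rests on a bound for the number of vectors in short orbits.

\begin{mainthm}\label{orbits}
Let $V=\F_p^k$, let $1\ne H\le\GL(V)$ be irreducible, and let $r\ge2$. The number of $v\in V$ with $|v^H|\le r$ is at most
\[
r^{\,20\log|V|/\log|H|\,+\,400\log(2k)}.
\]
\end{mainthm}

Diameters of orbital graphs of affine groups, where one must use a single prescribed orbit, are studied in \cite{MS}. In our problem the orbits may be chosen freely.

Theorems \ref{main} and \ref{orbits} depend on the classification of finite simple groups, as does \cite{GLMS}. The logarithmic bound itself has a short proof that avoids the classification and gives an explicit constant.

\begin{mainthm}\label{elementary}
If $G$ is primitive of degree $n$ with point stabilizer $H\neq1$, then $\gamma_{\mathrm{cp}}^{H}(G)\le2\lceil\log n\rceil+1$.
\end{mainthm}

Dihedral groups of odd prime degree have $\gamma\ge\log n+1$, so this is within a factor of about $2$ of the best bound in terms of $n$ alone.

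Three ideas are borrowed. Second moments over random conjugates are used as in \cite{GLPS,Lif}. Lemma~\ref{measure} is the measuring argument of Chermak and Delgado \cite{CD}. The count that finishes the proof of Theorem~\ref{orbits} is modelled on Karger's count of minimum cuts \cite{Kar}.

\section{Preliminaries}

We use the O'Nan--Scott theorem as formulated in \cite{LPS}, and write $B=T^k$ for the socle of $G$. Since $G=BH$, we have $\gamma\le m+1$ whenever $B$ lies in a product of $m$ conjugates of $H$. The letter $C$ denotes universal constants, not always the same one. Expectations $\E$ are taken with respect to uniform distributions. We shall quote the following results.

\begin{enumerate}
\item[(F1)] A non-abelian simple group $T$ is a product of at most $C\log|T|/\log|K|$ conjugates of any subgroup $K\ne1$ \cite{GLPS,Lif}.
\item[(F2)] If $U$ is a non-trivial irreducible $\F_pK$-module, then $\E_{x\in K}\dim C_U(x)\le\frac12\dim U$ \cite[Theorem 1.1]{GM}.
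\item[(F3)] If $U$ is a faithful irreducible $\F_pK$-module, then $|H^1(K,U)|<|U|$ \cite[Theorem A]{AG}.
\item[(F4)] In any group $K$, some three Sylow $p$-subgroups intersect in $O_p(K)$ \cite{Zen}. Hence, if $O_p(K)=1$, the $p$-part of $|K|$ is at most $|K|^{2/3}$.
\item[(F5)] For non-abelian simple $T$ we have $\sum_{\varphi\in\Irr(T)}\varphi(1)^{-2}\le C$ \cite[Theorem 1.1]{LS}. Also $|\Aut T|\le|T|^2$, as $T$ is $2$-generated.
\item[(F6)] There is a universal $\varepsilon>0$ such that every simple group $T$ of Lie type over $\F_q$ has the following properties: $|\varphi(t)|\le q^{-\varepsilon}\varphi(1)$ for $1\ne\varphi\in\Irr(T)$ and $1\ne t\in T$ \cite{Glu}; proper subgroups have index at least $q^{\varepsilon}$ \cite{LaSe}; and $|\Out T|\le q^{1/\varepsilon}$. The other non-abelian simple groups have $|\Out T|\le4$.
\item[(F7)] A primitive group of degree $k$ not containing $A_k$ has order less than $50k^{\sqrt k}$ \cite[Corollary 1.1]{Mar}.
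\end{enumerate}

Call a real function $f$ on the subspaces of a vector space \emph{supermodular} if $f(U+W)+f(U\cap W)\ge f(U)+f(W)$ for all $U,W$.

\begin{lemma}\label{measure}
Let $V$ be a finite $\F_pK$-module, $f$ a $K$-invariant supermodular function on its subspaces, and $a\in\mathbb{R}$. If $f(U)\le a\dim U$ for all submodules $U$, then the same holds for all subspaces $U$. The analogous statement holds for subsets of a finite $K$-set, with union and cardinality in place of sum and dimension.
\end{lemma}

\begin{proof}
The function $f-a\dim$ is supermodular, so the subspaces at which it is maximal are closed under sums. The largest of them is $K$-invariant, so the maximum is at most $0$. The proof for sets is the same.
\end{proof}

\begin{lemma}\label{spread}
Let $H\le\GL(V)$ be irreducible, where $V=\F_p^k$, and let $U,W$ be subspaces.
\begin{enumerate}
\item[(a)] $|C_H(W)|\le|H|^{1-\dim W/k}$.
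\item[(b)] Some $h\in H$ satisfies $\dim(U\cap W^h)\le\dim U\dim W/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $C_H(W+W')=C_H(W)\cap C_H(W')$ and $C_H(W\cap W')\supseteq C_H(W)C_H(W')$. So $W\mapsto-\log|H:C_H(W)|$ is supermodular. For fixed $U$, so is $W\mapsto\E_h\dim(U\cap W^h)$. Both functions are $H$-invariant and vanish at $0$. Apply Lemma~\ref{measure} with $a=-\log|H|/k$ and with $a=\dim U/k$, respectively.
\end{proof}

For $\chi\in\Irr(B)$, $h\in H$ and $J\le H$, put
\[
\theta(\chi,h)=\E_{b\in B}\frac{\chi(b^{-1}b^h)}{\chi(1)},\qquad a_J(\chi)=\E_{h\in J}\,\theta(\chi,h).
\]

\begin{lemma}\label{fourier}
The numbers $a_J(\chi)$ are real and non-negative. If $s$ is a positive integer with $\sum_{\chi\ne1}\chi(1)^2a_J(\chi)^s<1$, then $\gamma\le4s+1$.
\end{lemma}

\begin{proof}
For $b,g\in B$ let $\mu_{b,g}$ be the distribution of $(b^{-1}b^h)^g$, where $h\in J$ is uniform. It is supported on $B\cap H^{bg}H^g$. Let $\rho$ be a unitary representation affording $\chi$, and put $M_{b,g}=\sum_x\mu_{b,g}(x)\rho(x)$. Then $M_{b,g}=\rho(g)^{-1}M_{b,1}\rho(g)$, and
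\[
\E_b\operatorname{tr}(M_{b,1}^*M_{b,1})=\E_{h,h'\in J}\,\E_b\,\chi\big((b^{h'})^{-1}b^h\big)=\chi(1)a_J(\chi).
\]
So $a_J(\chi)\ge0$, and Schur's lemma gives $\E_{b,g}M_{b,g}M_{b,g}^*=a_J(\chi)I$.

Choose $s$ pairs $(b,g)$ independently, and let $\mu$ be the convolution of the corresponding distributions. Plancherel's formula gives
\[
\E\Big(|B|\sum_{x\in B}\mu(x)^2\Big)=\sum_{\chi\in\Irr(B)}\chi(1)^2a_J(\chi)^s<2 .
\]
By Cauchy--Schwarz, for some choice of the pairs the support $A$ of $\mu$ has more than $|B|/2$ elements. Then $B=AA$, and this lies in a product of $4s$ conjugates of $H$.
\end{proof}

A simpler version of this argument gives the explicit bound.

\begin{proof}[\textbf{Proof of Theorem \ref{elementary}}]
Let $G$ act on $\Omega$, with $H=G_\alpha$. For $g\in G$ let $e_g\in\mathbb{C}G$ be the average of the elements of $H^g$. It acts on $\mathbb{C}^\Omega$ as an orthogonal projection. As $H$ is maximal and not normal, two distinct conjugates of $H$ generate $G$. Their fixed spaces in a non-trivial irreducible $\mathbb{C}G$-module therefore meet trivially, and each has at most half the dimension of the module. Hence the central element $\E_ge_g$ acts on such a module as a scalar in $[0,\frac12]$. It follows that $\E_g\|fe_g\|^2\le\frac12\|f\|^2$ for every $f\in\mathbb{C}^\Omega$ orthogonal to the constants.

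Let $t=\lceil\log n\rceil$ and let $\delta$ be the point mass at $\alpha$. We can choose $g_1,\dots,g_t$ so that the distribution $\mu=\delta e_{g_1}\cdots e_{g_t}$ has $\|\mu\|^2<1/n+2^{-t}\le2/n$. Its support has more than $n/2$ points, so $A=HH^{g_1}\cdots H^{g_t}$ has more than $|G|/2$ elements. Thus $G=A^{-1}A$, a product of $2t+1$ conjugates of $H$.
\end{proof}

\section{Type I. $G$ is an affine primitive permutation group}

Here $B=V=\F_p^k$, and $1\ne H\le\GL(V)$ is irreducible. Put $\lambda=\log|V|/\log|H|=L-1$.

\begin{proposition}\label{affine}
If $G$ is affine, then $\gamma\le C(L+\log k)$.
\end{proposition}

We first prove Theorem~\ref{orbits}. For an $\F_pK$-module $U$, let $\nu_K(U)$ be the sum of the dimensions of its non-trivial composition factors. This quantity is additive on short exact sequences, and it does not increase when $K$ is replaced by a subgroup.

\begin{lemma}\label{few}
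If $K\le H$ and $\nu_K(V)\le k/24$, then $|H:K|\ge|H|^{1/4}$.
\end{lemma}

\begin{proof}
Choose $Y\le K$ minimal subject to $|K:Y|$ being a power of $p$. Then $Y$ has no proper subgroup of $p$-power index.

Let $U$ be an irreducible $\F_pY$-module, let $Z=C_Y(U)$, and let $\delta:Y\to U$ be a $1$-cocycle. The restriction of $\delta$ to $Z$ is a homomorphism whose image is a submodule. If this image were $U$, the subgroup $\{y\in Y:\delta(y)=0\}$ would have index $|\delta(Y)|=|U|$, which is impossible. So $\delta$ vanishes on $Z$, and $H^1(Y,U)\cong H^1(Y/Z,U)$. This group is zero if $U$ is trivial. By (F3) it has dimension less than $\dim U$ otherwise.

For any module $U$ put $e(U)=\dim H^0(Y,U)-\dim H^1(Y,U)$. The long exact sequence gives $e(U)\ge e(U')+e(U/U')$ for every submodule $U'$. Summing over the composition factors of $V$, we get
\[
\dim C_V(Y)\ge e(V)\ge\big(k-\nu_Y(V)\big)-\nu_Y(V)\ge\tfrac{11}{12}k.
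\]
By Lemma~\ref{spread}(a), $|Y|\le|H|^{1/12}$. Since $H$ is irreducible, $O_p(H)=1$, and (F4) gives $|K:Y|\le|H|^{2/3}$. Hence $|K|\le|H|^{3/4}$.
\end{proof}

\begin{lemma}\label{nearlytrivial}
Let $K\le H$ have index at most $r$, and let $W$ be a $K$-submodule of $V$ with $\nu_K(W)\le\dim W/240$. Then $|W|\le r^{20\lambda}$.
\end{lemma}

\begin{proof}
We may assume $w=\dim W>0$. Put $u=\lceil4k/w\rceil\le5k/w$. By Lemma~\ref{spread}(b), adding a suitable conjugate of $W$ to a subspace multiplies its codimension by at most $1-w/k$. So there are $h_1,\dots,h_u\in H$ such that $U=W^{h_1}+\dots+W^{h_u}$ has codimension at most $e^{-4}k<k/48$.

The group $K_0=K^{h_1}\cap\dots\cap K^{h_u}$ leaves each $W^{h_i}$ invariant. Hence $\nu_{K_0}(U)\le uw/240\le k/48$, and $\nu_{K_0}(V)\le k/24$. Lemma~\ref{few} now gives
\[
r^{5k/w}\ge|H:K_0|\ge|H|^{1/4}.
\]
Thus $w\le20k\log r/\log|H|$, which is the claim.
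\end{proof}

\begin{lemma}\label{randomfix}
Let $K\le H$ have index at most $r$, and put $t=\lceil480\ln(2k)\rceil$. At least half of the tuples $(x_1,\dots,x_t)\in K^t$ satisfy $|C_V(x_1,\dots,x_t)|\le r^{20\lambda}$.
\end{lemma}

\begin{proof}
Choose a $K$-submodule $W$ of $V$ that maximizes $\dim W-240\nu_K(W)$. The maximum is non-negative, so $|W|\le r^{20\lambda}$ by Lemma~\ref{nearlytrivial}. By maximality, every submodule $U$ of $\overline V=V/W$ has $\nu_K(U)\ge\dim U/240$.

For a subspace $U$ of $\overline V$ put $f(U)=\E_{x\in K}\dim(U\cap C_{\overline V}(x))$. This function is supermodular and $K$-invariant. If $U$ is a submodule, then $\dim C_U(x)$ is at most the sum of the dimensions of the fixed spaces of $x$ on the composition factors of $U$. So (F2) gives
\[
f(U)\le\dim U-\tfrac12\nu_K(U)\le\big(1-\tfrac1{480}\big)\dim U.
\]
By Lemma~\ref{measure}, $f(U)\le(1-\frac1{480})\dim U$ for all subspaces $U$. Choosing $x_1,\dots,x_t\in K$ one at a time, we obtain
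\[
\E\dim C_{\overline V}(x_1,\dots,x_t)\le k\big(1-\tfrac1{480}\big)^t\le\tfrac12 .
\]
So with probability at least $\frac12$ this space is zero, and then $C_V(x_1,\dots,x_t)\le W$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{orbits}}]
Let $m$ be the number of vectors in question, and let $t$ be as in Lemma~\ref{randomfix}. Count the pairs $(v,\mathbf x)\in V\times H^t$ such that $|v^H|\le r$, $v\in C_V(\mathbf x)$ and $|C_V(\mathbf x)|\le r^{20\lambda}$. There are at most $|H|^tr^{20\lambda}$ of them. By Lemma~\ref{randomfix} with $K=C_H(v)$, there are at least $\frac12m(|H|/r)^t$. Thus $m\le r^{20\lambda+t+1}$, and $t+1\le400\log(2k)$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{affine}}]
For $\chi\in\Irr(V)$, the number $\theta(\chi,h)$ is $1$ if $h$ fixes $\chi$ and is $0$ otherwise. So $a_H(\chi)=1/|\chi^H|$. The $H$-module $\Irr(V)$ is dual to $V$. It is therefore faithful and irreducible, and $H$ fixes no non-trivial character. Let $s=\lceil20\lambda+400\log(2k)\rceil+2$. Applying Theorem~\ref{orbits} to $\Irr(V)$, we get
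\[
\sum_{\chi\ne1}|\chi^H|^{-s}\le\sum_{r\ge2}r^{s-2}r^{-s}<1.
\]
Lemma~\ref{fourier} gives $\gamma\le4s+1$.
\end{proof}

\begin{remark}\label{limit}
The term $\log(2k)$ in Theorem~\ref{orbits} cannot be removed. Take $H=C_2\wr C_k$ acting on $\F_3^k$, so that $L<3$. A character with $j$ non-trivial coordinates has an orbit of size at most $2^jk$. Hence
\[
\sum_{\chi\neq1}|\chi^H|^{-s}\ge k^{-s}\big((1+2^{1-s})^k-1\big),
\]
which exceeds $1$ when $k$ is large and $s\le\frac12\log k$. Yet $V$ is the sum of two copies of the orbit of $(1,\dots,1)$, so $\gamma$ is bounded. Removing $\log k$ from Theorem~\ref{main} will therefore need more than Lemma~\ref{fourier} applied to $H$.
\end{remark}

\section{Groups with a non-abelian socle}

From now on $B=T_1\times\dots\times T_k$ with $T_i\cong T$ non-abelian, so $C_G(B)=1$. Let $N$ be the kernel of the action of $H$ on the factors, and let $P=H/N\le S_k$. We write the irreducible characters of $B$ as $\chi=\varphi_1\otimes\dots\otimes\varphi_k$. Throughout this section we assume that $P$ is transitive. We prove one bound in terms of $P$ and one in terms of $N$.

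\begin{proposition}\label{top}
If $k\ge2$, then $\gamma\le C(\log|B|/\log|P|+\log k)$.
\end{proposition}

\begin{proposition}\label{base}
If $B\cap H=K_1\times\dots\times K_k$ with $1\ne K_i\le T_i$, then $\gamma\le C(1+\log|B|/\log|N|+\log k)$.
\end{proposition}

Both will be deduced from the next lemma.

\begin{lemma}\label{light}
Let $J\trianglelefteq H$, and let $J_1,\dots,J_k$ be subgroups of $J$ that $H$ permutes by conjugation as it permutes the $T_i$. Assume $D=|J:\bigcap_iJ_i|>1$. Let $\eta:\Irr(T)\to[0,1]$ satisfy $\eta(1_T)=1$ and
\[
|\theta(\chi,h)|\le\prod_{i:\,h\notin J_i}\eta(\varphi_i)\qquad\text{for all }h\in J,\ \chi\in\Irr(B).
\]
Then $\gamma\le4s+1$ for every integer $s$ such that
\[
s\ge8\Big(\frac{\log|B|}{\log D}+\log(4k)\Big)\quad\text{and}\quad\sum_{\varphi\ne1}\varphi(1)^2\eta(\varphi)^{s/4}\le\frac1{4k}.
\]
\end{lemma}

\begin{proof}
For $X\subseteq\{1,\dots,k\}$ put $J_X=\bigcap_{i\in X}J_i$, with $J_\emptyset=J$. As in Lemma~\ref{spread}, the function $X\mapsto-\log|J:J_X|$ is supermodular and $H$-invariant. By Lemma~\ref{measure}, $|J:J_X|\ge D^{|X|/k}$. Equivalently,
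\begin{equation}\label{density}
|T|^{|X|}\le|J:J_X|^{\log|B|/\log D}.
\end{equation}

Choose $h_1,\dots,h_s\in J$ independently. Let $n_i$ be the number of $j$ with $h_j\notin J_i$, and let $\Lambda=\{i:n_i\le s/4\}$. Then
\begin{equation}\label{factor}
\sum_{\chi\in\Irr(B)}\chi(1)^2a_J(\chi)^s\le\E\prod_{i=1}^k\ \sum_{\varphi\in\Irr(T)}\varphi(1)^2\eta(\varphi)^{n_i}\le\Big(1+\frac1{4k}\Big)^k\,\E|T|^{|\Lambda|}.
\end{equation}

Call a sequence $(i_1,\dots,i_u)$ \emph{irredundant} if each index
\[
r_a=|J_{\{i_1,\dots,i_{a-1}\}}:J_{\{i_1,\dots,i_a\}}|\qquad(1\le a\le u)
\]
is at least $2$. Fix such a sequence, and condition on the $s$ cosets $J_{\{i_1,\dots,i_{a-1}\}}h_j$. They determine which of $i_1,\dots,i_{a-1}$ lie in $\Lambda$. Given these cosets, the $s$ events $h_j\in J_{i_a}$ are independent, and each has probability $0$ or $1/r_a$. By Markov's inequality for $r_a^{\,s-n_{i_a}}$, the conditional probability that $i_a\in\Lambda$ is at most
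\[
(2-1/r_a)^s\,r_a^{-3s/4}\le r_a^{-s/8}.
\]
Here we used $2-1/r\le r^{5/8}$ for integers $r\ge2$. So the whole sequence lies in $\Lambda$ with probability at most $R^{-s/8}$, where $R=r_1\cdots r_u\ge2^u$.

If $\Lambda\ne\emptyset$, then $\Lambda$ contains a non-empty irredundant sequence with $R=|J:J_\Lambda|$. There are at most $k^u$ sequences of length $u$. Summing over the non-empty irredundant ones and using \eqref{density}, we get
\[
\E|T|^{|\Lambda|}\le1+\sum R^{\log|B|/\log D-s/8}\le1+\sum_{u\ge1}k^u(4k)^{-u}=\frac43 .
\]
So \eqref{factor} is at most $\frac43e^{1/4}<2$. The trivial character contributes $1$, and Lemma~\ref{fourier} applies.
\end{proof}

\begin{lemma}\label{cycles}
Let $h\in H$ induce $\pi\in P$. Then $|\theta(\chi,h)|\le\prod_{i^\pi\ne i}\varphi_i(1)^{-1}$. Moreover $\theta(\chi,h)=0$ unless $\pi$ preserves the set $\{i:\varphi_i\ne1\}$.
\end{lemma}

\begin{proof}
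Let $b\in B$ be uniform and put $z=b^{-1}b^h$. Then $z_i=b_i^{-1}(b_{i'})^h$, where $i'$ is the predecessor of $i$ under $\pi$. Distinct cycles of $\pi$ involve disjoint sets of components of $b$. So $\theta(\chi,h)$ is the product, over the cycles $O$, of the numbers
\[
\theta_O=\E\prod_{i\in O}\frac{\varphi_i(z_i)}{\varphi_i(1)},
\]
each of absolute value at most $1$.

Suppose $|O|\ge2$ and let $j\in O$. Once $b_j$ is fixed, the remaining $b_i$ with $i\in O$ determine the corresponding $z_i$ bijectively. Thus any $|O|-1$ of the $z_i$ with $i\in O$ are independent and uniform. By Cauchy--Schwarz,
\[
\E\prod_{i\in O}|\varphi_i(z_i)|\le\Big(\E|\varphi_j(z_j)|^2\Big)^{1/2}\Big(\E\prod_{i\in O\setminus\{j\}}|\varphi_i(z_i)|^2\Big)^{1/2}=1.
\]
This proves the first claim. If $O$ carries both trivial and non-trivial characters $\varphi_i$, the same independence gives $\theta_O=0$.
\end{proof}

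\begin{proof}[\textbf{Proof of Proposition \ref{top}}]
Take $J=H$, $J_i=N_H(T_i)$ and $\eta(\varphi)=1/\varphi(1)$. Then $D=|P|$, and Lemma~\ref{cycles} gives the hypothesis on $\theta$ in Lemma~\ref{light}. For $s\ge16$, (F5) gives
\[
\sum_{\varphi\ne1}\varphi(1)^{2-s/4}\le C\,2^{4-s/4}.
\]
So both conditions on $s$ hold for some $s\le C(\log|B|/\log|P|+\log k)$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{base}}]
The $K_i$ are conjugate under $H$; write $K=K_1$. The group $N/(B\cap H)$ embeds in $(\Out T)^k$, so $|N|\le(|K|\,|\Out T|)^k$.

Suppose first that $T$ is not of Lie type, or that it is of Lie type over $\F_q$ with $q^\varepsilon<4$, or that $|K|\ge|\Out T|$. By (F6), $|\Out T|\le|K|^C$ in each case, and so $|N|\le|K|^{Ck}$. Applying (F1) in each coordinate, we write $B$ as a product of at most
\[
C\log|T|/\log|K|\le C\log|B|/\log|N|
\]
conjugates of $B\cap H$.

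In the remaining case $T$ is of Lie type, $q^\varepsilon\ge4$, and $|N|\le|\Out T|^{2k}\le q^{2k/\varepsilon}$. Take $J=N$ and $J_i=C_N(T_i)$, so that $D=|N|$. If $\sigma\ne1$ is an automorphism of $T$ and $b\in T$ is uniform, then $b^{-1}b^\sigma=1$ with probability $1/|T:C_T(\sigma)|\le q^{-\varepsilon}$. So for $\varphi\ne1$, (F6) gives
\[
\big|\E_{b\in T}\,\varphi(b^{-1}b^\sigma)\big|/\varphi(1)\le2q^{-\varepsilon}\le q^{-\varepsilon/2}.
\]
For $h\in N$ the number $\theta(\chi,h)$ is a product over the coordinates. We may therefore take $\eta(\varphi)=q^{-\varepsilon/2}$ for all $\varphi\ne1$ in Lemma~\ref{light}. The second condition on $s$ there holds once $|T|q^{-\varepsilon s/8}\le1/(4k)$. Since $\log|T|/\log q\le(2/\varepsilon)\log|B|/\log|N|$, both conditions hold for some $s\le C(1+\log|B|/\log|N|+\log k)$.
\end{proof}

\section{Type II. $G$ is an almost simple primitive permutation group}

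Here $k=1$ and $N=H$, and $T\cap H\ne1$ by \cite{LPS}. Proposition~\ref{base} gives
\[
\gamma\le C(1+\log|T|/\log|H|)\le CL.
\]

\section{Type III(a). $G$ is a primitive permutation group of diagonal type}

Here $k\ge2$ and $B\cap H$ is a full diagonal subgroup of $B$. By \cite[Proposition 5.1]{GLMS}, the group $T^k$ is a product of $3k-2$ conjugates of its diagonal subgroup. So $\gamma\le3k$, and we may assume $k\ge28^2$. Then $P$ is primitive \cite{LPS}. The group $N$ acts faithfully on $B\cap H\cong T$, so $|N|\le|T|^2$.

If $|P|\le|T|^2$, then $L\ge k/4$ and $\gamma\le12L$. Assume now that $|P|>|T|^2$. Then $|H|\le|P|^2$, and
\begin{equation}\label{diagL}
L\ge\frac{k\log|T|}{2\log|P|}.
\end{equation}
If $P$ does not contain $A_k$, then \eqref{diagL} and (F7) give $\log k\le CL$, and Proposition~\ref{top} gives $\gamma\le CL$. If $P$ contains $A_k$, then \eqref{diagL} gives $\log|T|/\log k\le2L$, and $\gamma\le CL$ follows from the next lemma.

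\begin{lemma}
If $P\ge A_k$ and $k\ge28^2$, then $\gamma\le C(1+\log|T|/\log k)$.
\end{lemma}

\begin{proof}
Let $\chi\ne1$. Put $X=\{i:\varphi_i\ne1\}$ and $x=|X|$. For $i\in X$ put $\eta_i=1/\varphi_i(1)$, and note that $\eta_i\le1/3$. A uniform element of $S_k$ preserves $X$ with probability $\binom kx^{-1}\le(x/k)^x$. Given that it does, it fixes a prescribed $y$-subset of $X$ pointwise with probability $(x-y)!/x!\le(e/x)^y$. Since $|S_k:P|\le2$, Lemma~\ref{cycles} gives
\[
a_H(\chi)\le2\Big(\frac xk\Big)^x\sum_{Y\subseteq X}\Big(\frac ex\Big)^{|Y|}\prod_{i\in X\setminus Y}\eta_i\le\prod_{i\in X}\frac{2(x\eta_i+e)}k .
\]
For $u,v\ge0$ we have $u+v\le\max(5u/4,5v)$. So, for $s\ge4$,
\begin{align*}
\sum_{\varphi\ne1}\varphi(1)^2\Big(\frac{2(x/\varphi(1)+e)}k\Big)^s
&\le\frac xk\sum_{\varphi\ne1}\varphi(1)^2\Big(\frac5{2\varphi(1)}\Big)^s+|T|\Big(\frac{28}k\Big)^s\\
&\le C\,\frac xk\Big(\frac56\Big)^{s}+|T|\,k^{-s/2},
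\end{align*}
by (F5). For a suitable $s\le C(1+\log|T|/\log k)$, this is at most $x/(10k)$ for all $x\geq 1$. Then
\[
\sum_{\chi\ne1}\chi(1)^2a_H(\chi)^s\le\sum_{x=1}^k\binom kx\Big(\frac x{10k}\Big)^x\le\sum_{x\ge1}\Big(\frac e{10}\Big)^x<1,
\]
and Lemma~\ref{fourier} applies.
\end{proof}

\section{Type III(b). $G$ is a primitive permutation group of product action type}

Here $G\le R\wr S_\ell$ with $\ell\ge2$, where $R$ is primitive of type II or III(a). If $S$ is the socle of $R$ and $K\neq1$ is a point stabilizer in $S$, then $B=S^\ell$ and $B\cap H=K^\ell$. Since $|H|=|N||P|$, at least one of $N$ and $P$ has order at least $|H|^{1/2}$.

Suppose that $R$ is of type II. Then $k=\ell$ and $P$ is transitive. Proposition~\ref{top} or Proposition~\ref{base} gives $\gamma\le C(L+\log k)$.

Suppose that $R$ is of type III(a), with $S=T^u$ and $k=u\ell$. Applying \cite[Proposition 5.1]{GLMS} in each copy of $S$ gives $\gamma\le3u$, so we may assume $u\ge3$. Then $R$ is transitive on the simple factors of $S$, the socle $B$ is a minimal normal subgroup of $G$, and $P$ is transitive. If $|P|\ge|H|^{1/2}$, we apply Proposition~\ref{top}. Otherwise $|N|\ge|H|^{1/2}$. The group $N$ normalizes each of the $\ell$ diagonal factors of $B\cap H$. It acts faithfully on their product, because this product projects onto every $T_i$. So $|N|\le|T|^{2\ell}$ by (F5). Hence $L\ge u/4$ and $\gamma\le12L$.

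\section{Type III(c). $G$ is a primitive permutation group of twisted wreath product type}

Here $k\ge2$, and $H$ permutes the factors of $B$ faithfully and transitively \cite{LPS}. Thus $P=H$, and Proposition~\ref{top} gives $\gamma\le C(L+\log k)$.

All O'Nan--Scott types have now been treated, and Theorem~\ref{main} is proved.

\end{document}
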